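\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\avg}{avg}

\title{Sharp Bounds for the Mobile Server Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Mobile Server Problem, a server holding a data page moves through Euclidean space. It pays for its movement and for its distance to the requests, of which between $R_{min}$ and $R_{max}$ arrive per step. Its speed is limited, and the online server may be faster than the offline server by a factor of $1+\delta$. Feldkord and Meyer auf der Heide showed that the competitive ratio lies between $\Omega(K)$ and $\calO(K/\sqrt\delta)$, where $K=\frac1\delta\cdot\frac{R_{max}}{R_{min}}$, and conjectured that the lower bound is tight.

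We prove this conjecture and determine the optimal ratio up to a vanishing additive error. In every dimension and for all $\delta\in(0,1]$ it lies between $2K$ and $2K+1$, and it is at most $2K+1/K$ if $K\ge9$. For a fixed number of requests per step it equals $2/\delta+\delta-\calO(\delta^{3/2})$. Our algorithms are deterministic, while the lower bounds allow randomization.

We also show that the original Move-to-Center Algorithm is $\calO(K)$-competitive under every norm, and that a ratio of $\calO(K)$ can be achieved in every geodesic metric space.
\end{abstract}

\section{Introduction}
Data shared by mobile devices should be stored close to the devices which currently use it. The Page Migration Problem describes the resulting trade-off: accessing a page is expensive if it is far away, but moving it is expensive too. That model lets the page cover any distance in one step, which is unrealistic if a step has to be completed in bounded time.

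The Mobile Server Problem of Feldkord and Meyer auf der Heide~\cite{FM} therefore adds a speed limit. An online server which has moved in the wrong direction may now never catch up with the requests, and no competitive ratio independent of the length of the input is possible. Such a ratio becomes possible if the online server is faster by a factor of $1+\delta$. In this paper we determine how the ratio depends on this advantage.

\subsection{Related Work}
Let $R_{min}$ and $R_{max}$ bound the number of requests per step and let $K=\frac1\delta\cdot\frac{R_{max}}{R_{min}}$. The main theorem of~\cite{FM} states that for $\delta\in(0,1]$ the Move-to-Center Algorithm is $\calO(K)$-competitive on the line and $\calO(K/\sqrt\delta)$-competitive in the plane. The same paper proves a lower bound of $\Omega(K)$ and conjectures that this is the right order in higher dimensions. The problem is also treated in Feldkord's dissertation~\cite{Thesis}, and it was extended to several servers in~\cite{FKMM}. We are not aware of an improvement of the bounds for one server.

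Online Page Migration goes back to Black and Sleator~\cite{BS}. We borrow several ideas from its literature. Westbrook's 3-competitive Coin-Flip Algorithm~\cite{Westbrook} moves a page of size $D$ to a request with probability $\frac1{2D}$. This rate and the corresponding potential govern our algorithm at short distances. Chrobak, Larmore, Reingold and Westbrook~\cite{CLRW} applied work functions to the problem and derandomized algorithms in normed spaces by taking expected positions. The Move-To-Min Algorithm of Awerbuch, Bartal and Fiat~\cite{ABF} moves to the best point for the last batch of requests, and we adapt it in Section~\ref{sec:geodesic}.

In Euclidean space, our server takes a proximal step with respect to Huber's loss function~\cite{Huber}. Proximal steps are a standard tool in online convex optimization with movement costs, see for example~\cite{GLSW}. Coordinate-wise limits on the movement were studied in that area by Badiei, Li and Wierman~\cite{BLW}.

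\subsection{Our Contribution}
We settle the conjecture of~\cite{FM}, including the constant factor. Let $\rho^*$ be the optimal competitive ratio in Euclidean space. For every dimension, every page size and every $\delta\in(0,1]$ we show
\[
\begin{array}{rcccll}
2K&\le&\rho^*&\le&2K+1&\text{in general,}\\[2pt]
2K&\le&\rho^*&\le&2K+\frac1K&\text{if }K\ge9,\\[2pt]
\frac2\delta+\frac{\delta}{1+4\sqrt\delta}&\le&\rho^*&\le&\frac2\delta+\delta&\text{if }R_{min}=R_{max}\text{ and }\delta\le\frac19.
\end{array}
\]
The first upper bound is achieved by a memoryless algorithm which solves one convex minimization problem per step. The other two use a version which selects its speed by a fixed point argument. We make no claim about the running time of that version.

For the variant in which $r$ requests per step have to be answered before moving, we obtain the tight bound $\Theta(\frac1\delta+\frac rD)$. The previous upper bound was $\calO(\delta^{-3/2}\cdot\frac rD)$ for $r\ge D$.

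Finally, we show that the order $K$ does not depend on Euclidean geometry. Move-to-Center itself is $(14K+9)$-competitive under every norm. A different deterministic algorithm is $\calO(K)$-competitive in every geodesic metric space. This includes all networks in which the server moves continuously along the edges.

\section{The Model}
We use the model of~\cite{FM}, with distances scaled such that the offline speed limit is $1$. The server starts at a point $P_0$. In step $t$, requests appear at $r_t$ points, where $1\le R_{min}\le r_t\le R_{max}$. The server then moves, paying $D\ge1$ times the distance traveled, and afterwards pays the sum of its distances to the requests. In the \emph{Answer-First Variant}, these distances are measured before the move. Except in Section~\ref{sec:other}, the space is Euclidean of arbitrary finite dimension.

An \emph{offline path} $o$ is a sequence of points $o_0=P_0,o_1,\dots$ with $d(o_{t-1},o_t)\le1$. The positions of the online server are $a_0=P_0,a_1,\dots$ and must satisfy $d(a_{t-1},a_t)\le1+\delta$, where $\delta>0$. We write $C_o(t)$ and $C_{Alg}(t)$ for the costs of the first $t$ steps, and omit $t$ for the whole input.

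An algorithm is $\rho$-competitive if there is a constant $b$ such that $\mathbb E[C_{Alg}]\le\rho\,C_o+b$ for all inputs and all offline paths $o$. The infimum of the achievable ratios is $\rho^*$. Algorithms may know the parameters of the model. All our upper bounds hold with $b=0$. Throughout, we use $(x)_+=\max\{x,0\}$ and
\[
k:=\frac{R_{max}}{\delta},\qquad K:=\frac{k}{R_{min}}.
\]

\section{Lower Bounds}\label{sec:lower}
Fix a $\rho$-competitive algorithm. We place all requests on a line through $P_0=0$. Project the server orthogonally onto this line and replace its position by the expectation. By convexity, this respects the speed limit and does not increase the expected costs. We may therefore assume that the algorithm is deterministic and moves on the line. In this section, asymptotic notation hides the dependence on $\rho$, $b$ and the parameters of the model.

The second phase of the lower bound in~\cite{FM} lets the requests run away from the server. We use it as a threat which the algorithm has to be prepared for at all times.

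\begin{lemma}\label{le:escape}
For every input of length $t\ge1$ and every offline path $o$ on the line,
\[
C_{Alg}(t)+\frac k2(a_t-o_t)^2\le\rho\,C_o(t)+\calO(t).
\]
\end{lemma}

\begin{proof}
Let $q=|a_t-o_t|\le(2+\delta)t$. Append $\lfloor q/\delta\rfloor$ steps in which $o$ moves away from $a_t$ at speed $1$ and $R_{max}$ requests appear at its position. The path pays at most $Dq/\delta$ for these steps. In the $i$-th of them, the online server is at distance at least $q-i\delta$ from the requests. Hence it pays at least $R_{max}(\frac{q^2}{2\delta}-q)$ in total. The lemma follows from competitiveness on the extended input.
\end{proof}

\begin{theorem}\label{th:lower}
For all $\delta>0$, every randomized online algorithm has a competitive ratio of at least $2K$ against an oblivious adversary.
\end{theorem}

\begin{proof}
In the steps $t=1,\dots,N$, issue $R_{min}$ requests at the point $t$. The path $o^+_t=t$ has costs $DN$, so Lemma~\ref{le:escape} forces $|a_N-N|=\calO(\sqrt N)$. The path $o^-_t=-t$ has costs $R_{min}N^2+\calO(N)$. For this path, the lemma gives
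\[
\frac k2\bigl(2N-\calO(\sqrt N)\bigr)^2\le\rho R_{min}N^2+\calO(N).
\]
Letting $N\to\infty$ yields $\rho\ge2K$.
\end{proof}

We gain a further term by letting the requests switch to $o^-$ while keeping up the threat of $o^+$.

\begin{theorem}\label{th:lower2}
If $R_{min}=R_{max}$ and $\delta\in(0,1]$, then every randomized online algorithm has a competitive ratio of at least $\frac2\delta+\frac\delta{1+4\sqrt\delta}$ against an oblivious adversary.
\end{theorem}

\begin{proof}
Divide all costs by $R_{max}$ and write $\rho=\frac2\delta+\theta$, where $\theta\ge0$ by Theorem~\ref{th:lower}. Let $t_0=(1+\frac2\delta)N$ and $t_1=(1+\sqrt\delta)^{1/2}\,t_0$. Continue the previous input with requests at the point $-t$ in the steps $N<t\le t_1$, and let $x_t=|a_t+t|$.

The speed limit gives $x_t\ge2N-\delta(t-N)-\calO(\sqrt N)$. Thus the algorithm pays at least $\frac2\delta N^2-o(N^2)$ up to time $t_0$. The path $o^-$ pays $N^2+\calO(N)$ for the whole input, so
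\begin{equation}\label{eq:budget}
\sum_{t_0<t\le t_1}x_t\le\theta N^2+o(N^2).
\end{equation}
For $t_0<t\le t_1$, the path $o^+$ has paid $t^2-N^2+\calO(N)$, and $(a_t-t)^2\ge4t^2-4tx_t$. By Lemma~\ref{le:escape},
\[
\frac{2N^2}\delta+\frac{4t^2-4tx_t}{2\delta}\le\Bigl(\frac2\delta+\theta\Bigr)(t^2-N^2)+o(N^2).
\]
Hence $x_t\ge\frac{2N^2}t-\frac{\theta\delta t}2-o(N)$, uniformly in $t$. Inserting this into~\eqref{eq:budget} and letting $N\to\infty$ gives
\[
\ln(1+\sqrt\delta)-\theta\,\frac{(1+\delta/2)^2}{\sqrt\delta}\le\theta.
\]
Using $\ln(1+y)\ge\frac{y}{1+y/2}$ for $y\ge0$ and $(1+\frac\delta2)^2\le1+\frac54\sqrt\delta$, we conclude
\[
\theta\ge\frac{\delta}{(1+\frac12\sqrt\delta)(1+\frac94\sqrt\delta)}\ge\frac\delta{1+4\sqrt\delta}.\qedhere
\]
\end{proof}

\section{The Move-to-Equilibrium Algorithm}
In our algorithm, every request pulls the server towards itself. The pull is proportional to the distance, up to a cap, and it is evaluated at the position \emph{after} the move.

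The algorithm \emph{Move-to-Equilibrium (MtE)} handles the requests $v_1,\dots,v_r$ of step $t$ as follows. It selects parameters $\nu=(\nu_1,\dots,\nu_r)\in[0,1]^r$ and moves to the point $a_t$ satisfying
\begin{equation}\label{eq:move}
a_t=a_{t-1}+\frac1r\sum_{i=1}^ru_iw_i,\qquad u_i=\min\Bigl\{\frac{r x_i}{2D},\;1+\frac{\nu_ir}{k}\Bigr\}.
\end{equation}
Here $x_i=|v_i-a_t|$, and $w_i$ is a unit vector with $v_i-a_t=x_iw_i$.

Equation~\eqref{eq:move} says that $a_t$ minimizes the differentiable, strongly convex function
\[
y\mapsto\frac12|y-a_{t-1}|^2+\frac1r\sum_{i=1}^r\int_0^{|y-v_i|}\min\Bigl\{\frac{r\xi}{2D},\;1+\frac{\nu_ir}k\Bigr\}\,d\xi .
\]
So $a_t$ exists, is unique and depends continuously on $\nu$. The move is allowed since $u_i\le1+r/k\le1+\delta$. MtE with \emph{fixed caps} always takes $\nu_i=1$. MtE with \emph{adaptive caps} uses a rule which we give in Section~\ref{sec:adaptive}.

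\begin{theorem}\label{th:main}
Let $\delta>0$. In Euclidean space of any dimension, MtE with fixed caps is $\max\{3,2K+1\}$-competitive. If $K\ge9$, then MtE with adaptive caps is $(2K+\frac1K)$-competitive.
\end{theorem}

Together with Theorems~\ref{th:lower} and~\ref{th:lower2}, this determines the optimal ratio as follows.

\begin{corollary}
For $\delta\in(0,1]$ we have $\rho^*=2K+\calO(1/K)$. If $R_{min}=R_{max}$, then $\rho^*=\frac2\delta+\delta+\calO(\delta^{3/2})$. The implied constants are absolute.
\end{corollary}

As in~\cite{FM}, we use a potential which grows linearly for small distances and quadratically for large ones. For a ratio $\rho$ and a parameter $\beta$, define the potential and the \emph{slack} of an offline path $o$ by
\[
\phi(q):=\int_0^q\bigl(3D+(k\xi-\beta D)_+\bigr)\,d\xi,\qquad
S_t(o):=\rho\,C_o(t)-C_{Alg}(t)-\phi(|o_t-a_t|).
\]
We have $S_0(o)=0$, and it suffices to show that the slack never becomes negative. We take
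\[
(\beta,\rho)=(2,\max\{3,2K+1\})\ \text{ for fixed caps},\qquad
(\beta,\rho)=(0,2K+\tfrac1K)\ \text{ for adaptive caps},
\]
and we always assume $K\ge9$ in the second setting.

Fix a step $t$ with $r$ requests and an offline path $o$. Let $\kappa=k/r\le K$ and $\mu=D/r$, so that $u_i=\min\{\frac{x_i}{2\mu},1+\frac{\nu_i}\kappa\}$. Let $z=o_t-a_t$ and $q=|z|$, and let $\hat z$ be a unit vector with $z=q\hat z$. We abbreviate
\[
p=|o_{t-1}-a_{t-1}|,\qquad\sigma=|o_t-o_{t-1}|\le1,\qquad e_i=|v_i-o_t|,\qquad\gamma_i=\ip{w_i}{\hat z}.
\]
In this step the algorithm pays at most $\sum_i(x_i+\mu u_i)$, and the path pays $\sum_i(e_i+\mu\sigma)$. Since $p\ge\ip{\hat z}{o_{t-1}-a_{t-1}}$, equation~\eqref{eq:move} gives
\begin{equation}\label{eq:dist}
q-p\le\frac1r\sum_i(\sigma-u_i\gamma_i).
\end{equation}
Let $g(q)=\phi'(q)/r=3\mu+(\kappa q-\beta\mu)_+$. By convexity, $\phi(q)-\phi(p)\le rg(q)(q-p)$. Therefore
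\begin{equation}\label{eq:loss}
S_{t-1}(o)-S_t(o)\le\sum_i(H_i-\rho e_i),\qquad H_i:=x_i+\mu u_i+g(q)(\sigma-u_i\gamma_i)-\rho\mu\sigma .
\end{equation}
We can now treat the requests one at a time, and we drop the index $i$ when doing so. The following estimate is the reason why nothing is lost in higher dimensions: it reduces to the two collinear configurations.

\begin{lemma}\label{le:single}
For a single request, let $\tau=\frac{1+\gamma}2$ and $B=\max\{3,2K+\nu\}$. Then
\[
H\le\tau(1-\nu)x+e\sqrt{\tau(K+1)^2+(1-\tau)B^2}.
\]
\end{lemma}

\begin{proof}
We have $H=\tau H_++(1-\tau)H_-$, where $H_\pm$ arises from $H$ by substituting $\pm1$ for $\gamma$. Using $g(q)\le3\mu+\kappa q$, $\rho\ge3$ and $2\mu u\le x$, we get
\[
H_-\le x+4\mu u+\kappa q\Bigl(2+\frac\nu\kappa\Bigr)\le B(x+q).
\]
The function $g$ is $\kappa$-Lipschitz and $|\sigma-u|\le1+\frac1\kappa$. Replacing $g(q)$ by $g(x)$ thus gives $H_+\le(K+1)|x-q|+J$, where
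\[
J=(x-2\mu u)+(\kappa x-\beta\mu)_+(\sigma-u)-(\rho-3)\mu\sigma .
\]
We claim that $J\le(1-\nu)x$.

\textbf{1}. $u=1+\frac\nu\kappa$: The middle term of $J$ is at most $-(\kappa x-\beta\mu)\frac\nu\kappa\le-\nu x+2\mu u$, which gives the claim.

\textbf{2}. $x=2\mu u$: If $u\ge\sigma$, then $J\le0$. Otherwise $0<\sigma-u\le\sigma(1-u)$, and the middle term is at most $(2Ku-\beta)_+(1-u)\mu\sigma$. The coefficient of $\mu\sigma$ is at most $(2K-2)_+$ for $\beta=2$ and at most $K/2$ for $\beta=0$. In both settings it is at most $\rho-3$, so again $J\le0$.

Altogether,
\[
H\le\tau(1-\nu)x+\tau(K+1)|x-q|+(1-\tau)B(x+q).
\]
The law of cosines reads $e^2=\tau(x-q)^2+(1-\tau)(x+q)^2$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Analysis for Fixed Caps}
Here $\nu=1$ and $B=\rho\ge K+1$. Lemma~\ref{le:single} gives $H\le\rho e$ for every request. By~\eqref{eq:loss}, the slack of a path never decreases. This proves the first part of Theorem~\ref{th:main}.

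\subsection{Analysis for Adaptive Caps}\label{sec:adaptive}
Now $K\ge9$, $\rho=2K+\frac1K$ and $\phi(q)=3Dq+\frac k2q^2$. With this smaller ratio the slack may decrease. The algorithm raises the cap of a request above $1$ only if a path ending near this request has no slack left.

Formally, for $\nu\in[0,1]^r$ let
\[
\psi_i(\nu):=\min_o\ \max\Bigl\{S_t(o),\;e_i-\frac{x_i}2\Bigr\}.
\]
The minimum ranges over the compact set of offline paths of length $t$, and all quantities are evaluated for the point $a_t$ resulting from $\nu$. The functions $\psi_i$ are continuous and depend only on the input seen so far. Consider the map on $[0,1]^r$ which replaces each $\nu_i$ by the point of $[0,1]$ closest to $\nu_i-\psi_i(\nu)$. By Brouwer's theorem it has a fixed point. The algorithm selects the lexicographically smallest one. Every fixed point satisfies
\begin{equation}\label{eq:fixed}
\nu_i<1\ \Rightarrow\ \psi_i(\nu)\ge0,\qquad\qquad\nu_i>0\ \Rightarrow\ \psi_i(\nu)\le0 .
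\end{equation}

We first identify the two situations in which a request can harm a path.

\begin{lemma}\label{le:harm}
If a request has $H>\rho e$, then (i) $\nu<1$ and $e<\frac x2$, or (ii) $\nu>0$ and $\gamma<-\frac12$.
\end{lemma}

\begin{proof}
We have $B=2K+\nu$ and $\frac{B^2-(K+1)^2}{2B}\ge K-\frac{(K+1)^2}{4K}\ge6$. Since $\sqrt{B^2-y}\le B-\frac y{2B}$, the square root in Lemma~\ref{le:single} is at most $B-6\tau$. If (i) fails, then $(1-\nu)x\le2e$ and hence $H\le(2K+\nu-4\tau)e$. If (ii) fails as well, then $\nu\le4\tau$ and $H\le2Ke$.
\end{proof}

So a path near a request asks for a high cap, and a path on the opposite side of the server asks for a low one. We show that two such paths cannot run out of slack together. Let $\lambda=1-\frac1K$. For two offline paths $o$ and $\tilde o$, define
\[
\Pi_t(o,\tilde o):=S_t(o)+S_t(\tilde o)+\lambda k\ip{o_t-a_t}{\tilde o_t-a_t}.
\]
Quantities belonging to $\tilde o$ are marked with a tilde.

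\begin{lemma}\label{le:pair}
For every choice of the parameters $\nu_i$, if $\ip z{\tilde z}\le0$, then $\Pi_t(o,\tilde o)\ge\Pi_{t-1}(o,\tilde o)$.
\end{lemma}

\begin{proof}
We have $\Pi_t=\rho(C_o(t)+C_{\tilde o}(t))-2C_{Alg}(t)-3D(q+\tilde q)-kQ(z,\tilde z)$ for the convex function
\[
Q(z,\tilde z)=\tfrac12|z|^2+\tfrac12|\tilde z|^2-\lambda\ip z{\tilde z}.
\]
Its partial gradients are $y=z-\lambda\tilde z$ and $\tilde y=\tilde z-\lambda z$, with $y+\tilde y=(z+\tilde z)/K$. By convexity, $Q$ increases in this step by at most
\[
|y|\sigma+|\tilde y|\tilde\sigma-\frac1{rK}\sum_iu_i\ip{w_i}{z+\tilde z}.
\]
Let $s=\sigma+\tilde\sigma$ and $\eta=\kappa/K\le1$. For a single request let $E=e+\tilde e$. Since $|xw-z|=e$ and $|xw-\tilde z|=\tilde e$, we have $\ip w{z+\tilde z}\ge2x-E$. By~\eqref{eq:dist}, the term $3D(q+\tilde q)$ increases by at most $\sum_i(3\mu s+6\mu u_i)$. It therefore suffices to show for every request that
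\begin{equation}\label{eq:pair}
2x+8\mu u+3\mu s+\kappa\bigl(|y|\sigma+|\tilde y|\tilde\sigma\bigr)+\eta u(E-2x)\le\rho(E+\mu s).
\end{equation}

We begin with the geometry. Let $\ell=|z-\tilde z|\le E$. The hypothesis gives $|z+\tilde z|\le\ell$ and $|y|,|\tilde y|\le\ell$. In particular, $2x-E\le\ell$, so $x\le E$. We claim that
\begin{equation}\label{eq:grad}
|y|+|\tilde y|\le\Bigl(2-\frac1K\Bigr)E+\frac{\min\{2x,E\}}{K^2}.
\end{equation}
This is clear for $\ell=0$. Otherwise, let $h\le\frac12|z+\tilde z|\le\frac\ell2$ be the distance of $a_t$ from the line through $o_t$ and $\tilde o_t$. The vectors $y$ and $\tilde y$ are $\frac{1-\lambda}2(z+\tilde z)\pm\frac{1+\lambda}2(z-\tilde z)$. Their components orthogonal to the line have length $h/K$. The lengths of their parallel components are at least $\lambda\ell$ each and sum to $(1+\lambda)\ell$. Hence
\[
|y|+|\tilde y|\le\Bigl(2-\frac1K\Bigr)\ell+\frac{h^2}{K^2\lambda\ell}.
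\]
If $h\le2x$, then $\frac{h^2}{\lambda\ell}\le h\le\min\{2x,E\}$, which proves~\eqref{eq:grad}. If $h>2x$, the request has distance at least $h/2$ from the line. Then $E\ge\sqrt{\ell^2+h^2}\ge\ell+\frac{h^2}{3\ell}$, and~\eqref{eq:grad} follows from $K^2\lambda\ge3$.

We now prove~\eqref{eq:pair} in two cases.

\textbf{1}. $\kappa s\le K$: We have $2x+8\mu u\le6x\le6E$ and $\eta u\le2$. So the left side of~\eqref{eq:pair} is at most $(K+8)E+3\mu s$, which suffices.

\textbf{2}. $\kappa s>K$: Then $s>1$ and $\kappa>K/2$, so $u\le\frac54$. Moreover,
\[
\eta(u-1)(E-2x)\le\frac{(E-2x)_+}K+4\mu .
\]
For $u\ge1$ this holds because $\eta(u-1)\le\frac1K$. For $u<1$ the left side is at most $2x=4\mu u\le4\mu$. Combining this with~\eqref{eq:grad} and $\min\{2x,E\}+(E-2x)_+=E$, the left side of~\eqref{eq:pair} is at most
\begin{align*}
&2x+14\mu+3\mu s+\eta(2K-1)E+\eta(E-2x)+\frac EK\\
&\qquad\le2(1-\eta)x+2\eta KE+\frac EK+17\mu s\ \le\ \rho(E+\mu s).\qedhere
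\end{align*}
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{th:main}]
We show by induction on $t$ that $S_t\ge0$ for all paths and $\Pi_t\ge0$ for all pairs of paths. Both quantities vanish for $t=0$.

Suppose that $S_t(o)<0$. By~\eqref{eq:loss} and the induction hypothesis, some request has $H_i>\rho e_i$, so Lemma~\ref{le:harm} applies. In case (i), we have $\nu_i<1$, and the path $o$ shows that $\psi_i(\nu)<0$. This contradicts~\eqref{eq:fixed}. In case (ii), \eqref{eq:fixed} provides a path $\tilde o$ with $S_t(\tilde o)\le0$ and $\tilde e_i\le x_i/2$. Then $\ip{\hat z}{\tilde z}\le x_i\gamma_i+\tilde e_i\le0$, so $\ip z{\tilde z}\le0$ and $\Pi_t(o,\tilde o)<0$. But Lemma~\ref{le:pair} gives $\Pi_t(o,\tilde o)\ge\Pi_{t-1}(o,\tilde o)\ge0$, again a contradiction.

Thus $S_t\ge0$ for all paths. This implies $\Pi_t\ge0$ for pairs with $\ip z{\tilde z}>0$. Lemma~\ref{le:pair} and the induction hypothesis cover all other pairs.
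\end{proof}

\subsection{Answer-First Variant}
The movement costs of MtE never exceed the optimal total costs. As a result, answering first only adds a term to the ratio.

\begin{theorem}
In the Answer-First Variant, MtE with fixed caps is $(\max\{3,2K+1\}+\frac{R_{max}}D)$-competitive. For $\delta\in(0,1]$ and a fixed number $r$ of requests per step, the optimal ratio in this variant is $\Theta(\frac1\delta+\frac rD)$.
\end{theorem}

\begin{proof}
Every request satisfies $\mu u(1-\gamma)\le(1-\tau)x\le e$, since $e^2\ge(1-\tau)x^2$. By~\eqref{eq:dist},
\[
D|a_t-a_{t-1}|+D(q-p)\le\sum_i\bigl(\mu u_i(1-\gamma_i)+\mu\sigma\bigr)\le\sum_i(e_i+\mu\sigma).
\]
So MtE travels a total distance of at most $C_o/D$, and answering first increases its costs by at most $\frac{R_{max}}DC_o$. The optimum of the original model is at most that of the variant, because an offline path can be delayed by one step. This proves the upper bound.

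The costs of a server in the two models differ by at most $(1+\delta)R_{max}$ per step. Hence Lemma~\ref{le:escape} and Theorem~\ref{th:lower} also hold in the variant. The remaining lower bound of $\Omega(r/D)$ for randomized algorithms is~\cite[Theorem~3]{FM}.
\end{proof}

\section{Non-Euclidean Variants}\label{sec:other}
In this section we assume $\delta\in(0,1]$ and show that a ratio of $\calO(K)$ needs no inner product. The lower bounds of Section~\ref{sec:lower} hold under every norm, since the Hahn--Banach theorem provides a projection of norm $1$ onto a line.

\subsection{Move-to-Center in Normed Spaces}
The algorithm Move-to-Center (MtC) of~\cite{FM} picks a point $c$ with the smallest total distance to the $r$ current requests. It moves straight towards $c$, by $\min\{1,\frac rD\}\cdot|a_{t-1}-c|$ or by $1+\delta$, whichever is smaller. Unlike MtE, it does not need to know $R_{max}$.

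\begin{theorem}
MtC is $(14K+9)$-competitive in every finite-dimensional normed space.
\end{theorem}

\begin{proof}
Fix a step and an offline path, and define $p$, $q$ and $\sigma$ as before. Let $u=|a_t-a_{t-1}|\le2$, $x=|a_t-c|$, $e=|o_t-c|$ and $h=|o_t-a_{t-1}|$. If the path pays $f$ for serving the requests, then $re\le2f$, and MtC pays at most $rx+f$ for serving them.

Write $a_t=(1-\alpha)a_{t-1}+\alpha c$ with $0\le\alpha\le\min\{1,\frac rD\}$, so that $u=\alpha(u+x)$. From $q\le(1-\alpha)h+\alpha e$ and $u+x-e\le h\le p+\sigma$ we get
\[
q-p\le\sigma-u+2\alpha e .
\]
Since $|q-x|\le e$, $|q-p|\le3$ and $\alpha x\le2$, it follows that
\[
\tfrac12(q^2-p^2)\le q(q-p)\le x(q-p)+3e\le x(\sigma-u)+7e .
\]
For the potential $\phi(q)=2Dq+\frac k2q^2$, we obtain
\[
rx+Du+\phi(q)-\phi(p)\le2D\sigma+(4r+7k)e+\bigl[rx-Du+kx(\sigma-u)\bigr].
\]
If $u=1+\delta$, the bracket is nonpositive because $k\delta\ge r$. Otherwise $x=0$ or $Du=r(u+x)$. Then $rx\le Du$, and the bracket is at most $KDu(\sigma-u)_+\le\frac K4D\sigma$. So the costs of MtC plus the change of the potential are at most $(2+\frac K4)D\sigma+(9+14K)f$.
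\end{proof}

\subsection{Geodesic Spaces}\label{sec:geodesic}
A metric space is \emph{geodesic} if any two points are joined by a path whose length equals their distance. Shortest paths to two nearby points may now have nothing in common, so our server commits to a target for several steps.

\begin{theorem}\label{th:geo}
In every geodesic metric space there is a deterministic $\calO(K)$-competitive algorithm. The implied constant does not depend on the space.
\end{theorem}

We first construct a \emph{guide} which ignores the speed limit, in the manner of Move-To-Min~\cite{ABF}.

\begin{lemma}\label{le:guide}
Points $b_0=P_0,b_1,\dots$ can be chosen online such that for every offline path $o$,
\[
\sum_td(b_t,o_t)\le\frac{4C_o}{R_{min}}\qquad\text{and}\qquad D\sum_td(b_{t-1},b_t)\le7C_o .
\]
\end{lemma}

\begin{proof}
Divide time into blocks of $N=\lceil D/R_{min}\rceil$ steps. The guide moves only in the last step $lN$ of a block. Let $X$ be a uniformly random request of a uniformly random step of this block, and let $b_{lN}$ be a request of the block minimizing $\mathbb E\,d(\cdot,X)$. Comparing with an independent copy of $X$ gives $\mathbb E\,d(b_{lN},X)\le2\,\mathbb E\,d(o_{lN},X)$. Hence $\eta_l:=d(b_{lN},o_{lN})\le3\,\mathbb E\,d(o_{lN},X)$.

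If $o$ has service costs $f_l$ and travels a distance $M_l$ in the block, then
\[
N\cdot\mathbb E\,d(o_{lN},X)\le\frac{f_l}{R_{min}}+(N-1)M_l\le\frac{f_l+DM_l}{R_{min}}.
\]
So $N\sum_l\eta_l\le3C_o/R_{min}$. Let $M$ be the total length of $o$. By the triangle inequality, the two expressions in the lemma are at most $N\sum_l\eta_l+(N-1)M$ and $DM+2D\sum_l\eta_l$. The claims follow from $N-1\le D/R_{min}\le N$.
\end{proof}

The server follows the guide in consecutive phases $W_0=\{0\},W_1=\{1\},W_2,\dots$ of time steps. Phase $W_j$ has length $n_j$ and last step $t_j$. For $j\ge1$ let $y_j=a_{t_j-1}$. In step $t_j$, the algorithm does the following.
\begin{enumerate}
\item It computes the average $F_j=\avg_{s\in W_j}d(y_j,b_s)$. It sets $n_{j+1}=2n_j$ if $F_j>300n_j$, and $n_{j+1}=\max\{1,n_j/2\}$ otherwise.
\item For each $i\in W_{j-1}\cup\{t_{j-1}+1\}$, let $y^{(i)}$ be the point reached from $y_j$ by following a shortest path towards the target $b_i$ for a distance of $\min\{(1+\delta)n_{j+1},d(y_j,b_i)\}$. Among these candidates, $y_{j+1}$ is one minimizing $\avg_{s\in W_j}d(y^{(i)},b_s)$. The server travels there in the steps $t_j,\dots,t_{j+1}-1$.
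\end{enumerate}

Fix an offline path $o$. For the phases completed within the input, we measure how far the server lags behind by
\[
G_j=\avg_{s\in W_j}d(y_{j+1},o_s),\qquad Z_j=G_j+(n_{j+1}-1)+\frac{n_j-1}2 .
\]
Note that $Z_0=0$. Let $\bar e_j=\avg_{s\in W_j}d(b_s,o_s)$. For a fixed $j\ge1$, we write $n=n_j$, $n'=n_{j+1}$ and $\varepsilon=\bar e_{j-1}+\bar e_j$.

\begin{lemma}\label{le:lag}
We have $|Z_j-Z_{j-1}|\le7n$ and $|F_j-Z_j|\le\varepsilon+7n$. If $Z_j\ge20n$ or $n=n'=1$, then
\begin{equation}\label{eq:drift}
Z_j\le(Z_{j-1}-\delta n')_++2\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
Both $n_{j-1}$ and $n'$ lie in $[\frac n2,2n]$. The average of $s-i$ over $s\in W_j$ and $i\in W_{j-1}$ is $\bar n=(n_{j-1}+n)/2$, and
\[
Z_j-Z_{j-1}=G_j-G_{j-1}+n'-\bar n .
\]
Since $d(y_j,y_{j+1})\le4n$, we have $|G_j-G_{j-1}|\le4n+\bar n$ and $|F_j-G_j|\le\varepsilon+4n$. This gives the first two claims.

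Let $Z_j\ge20n$. Then $G_{j-1}\ge11n$, and so $d(y_j,o_i)\ge9n\ge(1+\delta)n'$ for all $i\in W_{j-1}$. For these $i$, it follows that
\[
d(y^{(i)},o_i)\le d(y_j,o_i)-(1+\delta)n'+2d(b_i,o_i).
\]
The choice of $y_{j+1}$ gives $G_j\le d(y^{(i)},o_i)+\avg_{s\in W_j}(s-i)+2\bar e_j$. Averaging over $i\in W_{j-1}$ yields $G_j\le G_{j-1}-(1+\delta)n'+\bar n+2\varepsilon$, which implies~\eqref{eq:drift}.

Let $n=n'=1$. Then $i=t_j$ is a candidate, and hence
\[
Z_j=d(y_{j+1},o_{t_j})\le\bigl(d(y_j,o_{t_j})-1-\delta\bigr)_++2\bar e_j .
\]
Now~\eqref{eq:drift} follows from $d(y_j,o_{t_j})\le G_{j-1}+\bar n=Z_{j-1}+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:geo}]
The potential consists of the squared lag and penalties for phases which are too short or too long:
\[
\Phi_j=Z_j^2+U_j^2+V_j^2,\qquad U_j=(Z_j-1000n_{j+1})_+,\qquad V_j=\bigl(100(n_{j+1}-1)-Z_j\bigr)_+ .
\]
We have $\Phi_0=0$ and claim that, with an absolute constant,
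\begin{equation}\label{eq:phase}
\delta n'Z_j+\Phi_j-\Phi_{j-1}\le\calO(n\varepsilon).
\end{equation}
Each $Y\in\{Z,U,V\}$ satisfies $Y_j\le100Z_j$, $|Y_j-Y_{j-1}|=\calO(n)$ and $Y_j^2-Y_{j-1}^2\le2Y_j(Y_j-Y_{j-1})$. This proves~\eqref{eq:phase} if $\varepsilon\ge Z_j/4$.

Assume $\varepsilon<Z_j/4$, so that $\frac34Z_j-7n\le F_j\le\frac54Z_j+7n$. If $U_j>0$, then $Z_j>500n$, hence $n'=2n$ and $U_j\le U_{j-1}-993n$. If $Z_j<200n$, then $n'=\max\{1,n/2\}$. In particular, $V_j>0$ implies $n'=n/2$ and $V_j\le V_{j-1}-43n$. So neither $U$ nor $V$ increases. It remains to pay for
\[
L:=\delta n'Z_j+Z_j^2-Z_{j-1}^2\le16nZ_j .
\]

\textbf{1}. $Z_j\ge4000n$: Here $U_j\ge Z_j/2$, so $U^2$ decreases by at least $993nZ_j\ge L$.

\textbf{2}. $Z_j<20n$ and $n\ge2$: Here $V_{j-1}\ge100(n-1)-27n\ge23n$. Whether or not $V_j=0$, we get $V_j\le V_{j-1}-23n$. So $V^2$ decreases by at least $529n^2\ge L$.

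\textbf{3}. Otherwise, $20n\le Z_j<4000n$, or $Z_j<20$ and $n=n'=1$. Inequality~\eqref{eq:drift} applies, and since $2\varepsilon<Z_j$, it gives $Z_j-Z_{j-1}\le-\delta n'+2\varepsilon$. Hence $L\le4Z_j\varepsilon=\calO(n\varepsilon)$.

This proves~\eqref{eq:phase}. For $t_j\le t<t_{j+1}$ we have $d(a_t,y_{j+1})\le2(n_{j+1}-1)$ and $d(y_{j+1},o_t)\le Z_j$, so $d(a_t,o_t)\le3Z_j$. Also $\sum_jn_j(\bar e_{j-1}+\bar e_j)\le3\sum_td(b_t,o_t)$. Summing~\eqref{eq:phase} and applying Lemma~\ref{le:guide} gives
\[
\sum_td(a_t,o_t)\le3\sum_jn_{j+1}Z_j\le\calO\Bigl(\frac1{\delta R_{min}}\Bigr)\,C_o .
\]
The service costs are therefore at most $C_o+R_{max}\sum_td(a_t,o_t)=\calO(K)\,C_o$.

Finally, the indices of the chosen targets never decrease. The distance from the server to its target shrinks by the distance traveled. At a change of target, it grows by at most the distance between the two targets. So the server travels no farther than the guide, and its movement costs are at most $7C_o$.
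\end{proof}

\section{Conclusion}
The optimal competitive ratio of the Mobile Server Problem is $\frac2\delta\cdot\frac{R_{max}}{R_{min}}$ up to an additive term which vanishes with $\delta$. To this precision, neither the dimension, nor the page size, nor randomization has any influence.

We have not determined the exact ratio for a given $\delta$. For a fixed number of requests, our bounds differ by $\calO(\delta^{3/2})$. It also remains open whether the ratio $2K+1/K$ can be achieved by a simple, efficient algorithm, and whether the leading constant $2$ is attainable in all geodesic spaces.

\end{document}
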